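\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ql}{q^{\mathrm l}}
\newcommand{\qr}{q^{\mathrm r}}
\newcommand{\yl}{y^{\mathrm l}}
\newcommand{\yr}{y^{\mathrm r}}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\title{Adjoints and gradients of nonlocal conservation laws --\\ the singular limit in the presence of shocks}
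\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optimal control of scalar conservation laws in which the velocity or the density is averaged over a downstream region of length $\eta$. In various settings, states and global minimizers are known to converge as $\eta\to0$. We prove that derivatives converge as well, also after shocks have formed. We treat tracking-type objectives, a strictly concave flux, arbitrary data of bounded variation away from vacuum, and a class of weights containing the exponential and the linear one. The nonlocal adjoint state converges to the reversible adjoint state of the local problem, including its interior boundary condition along shocks. For running costs this holds without any condition on the shock structure. For terminal costs countably many final times are excluded, and this cannot be avoided. Consequently the singular limit commutes with differentiation, and limits of stationary points are stationary. The proof shows that the linearized dynamics are stable in $L^1$ uniformly in $\eta$, and that they turn a perturbation entering a shock into a translation of the shock layer.
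\end{abstract}

\section{Introduction}

Nonlocal conservation laws describe, among other things, traffic in which drivers react to the road ahead \cite{BG,FKG,KP17}. With $\Gamma$ denoting a downstream average on the length scale $\eta$, the two standard models and their formal limit are
\[
\begin{array}{ccc}
\textbf{nonlocal in solution (S)}&\textbf{local}&\textbf{nonlocal in velocity (V)}\\[2pt]
q_t+\big(qV(\Gamma q)\big)_x=0\quad&\quad q_t+\big(qV(q)\big)_x=0\quad&\quad q_t+\big(q\,\Gamma V(q)\big)_x=0 .
\end{array}
\]
The singular limit problem asks whether the nonlocal solutions tend to the local entropy solution as $\eta\to0$. For (S) this has been established by total variation and one-sided Lipschitz bounds \cite{BS,CCDKP,CCMS1,CCMS2}, by compensated compactness \cite{CDH}, and through Hamilton--Jacobi equations \cite{KP26}. For (V), Friedrich, G\"ottlich, Keimer and Pflug \cite{FGKP} proved convergence for the exponential weight and for monotone data. A model combining both averages is treated in \cite{BP}.

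One of the reasons for studying this limit is optimal control. Entropy solutions do not depend differentiably on their data in $L^1$, and their sensitivities require a special calculus \cite{BM,BJ,U02,U03}. Nonlocal laws form no shocks and can be differentiated in the usual way \cite{CHM}. It has therefore been proposed to solve local control problems through nonlocal ones \cite{CCDKP,FGKP}, and control in the singular limit is the last of the open problems listed in \cite{FGKP}. For (S), Friedrich, Herty and Nocita \cite{FHN} and Keimer, Pflug and Rodestock \cite{KPR} proved that global minimizers converge. These problems are not convex, however, and algorithms compute gradients and stationary points. To our knowledge it has been open whether those converge once shocks are present.

The obstacle is visible for the objective $\int G(x,q(T,x))\dd x$ with the initial datum as control. The nonlocal gradient is $p_\eta(0,\cdot)$, where the adjoint state $p_\eta$ has the terminal value $G_q(x,q_\eta(T,x))$. At a shock with states $\ql,\qr$, the local adjoint state must instead be given the value
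\begin{equation}\label{eq:secant}
\frac{G(x,\qr)-G(x,\ql)}{\qr-\ql}.
\end{equation}
It keeps this value on all characteristics absorbed by the shock, and these fill an interval at time zero \cite{U02,U03}. The nonlocal equation has to produce \eqref{eq:secant} from a thin layer in which its terminal value runs through all the numbers $G_q(x,k)$, $\ql\le k\le\qr$. Convergence of the states in $L^1$ says nothing about this. Indeed, the adjoint of a convergent numerical scheme can have a wrong limit \cite{Giles}, and the convergence theorem of Giles and Ulbrich \cite{GU} smears the shock over a growing number of cells.

We prove that both nonlocal models select the value \eqref{eq:secant}. The main results are Theorem~\ref{thm:adjoint} on adjoint states and Theorem~\ref{thm:main} on derivatives of the objective. The data are arbitrary functions of bounded variation with values in a compact interval of positive densities. They may contain jumps of both signs and generate infinitely many shocks. Vacuum and the constant weight are not covered.

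Several ingredients go back to earlier work. Our condition on the weight and its use for one-sided bounds come from Colombo, Crippa, Marconi and Spinolo \cite{CCMS1}. The functional in Lemma~\ref{lem:mixing} is the area functional that Bianchini and Bressan \cite{BB} introduced for viscous equations, and we make it decay by Doeblin's minorization argument. The formula for the limit is that of Bouchut and James \cite{BJ} and Ulbrich \cite{U02,U03}.

\subsection{Outline}
Section~\ref{sec:basic} introduces the nonlocal models and their adjoints, and Section~\ref{sec:local} the local adjoint. Section~\ref{sec:uniform} contains the estimates that are uniform in $\eta$: one-sided bounds, stability of the linearized equation, and mixing on the scale $\eta$. Section~\ref{sec:conv} determines what happens to a perturbation inside a shock and deduces the main theorems. Section~\ref{sec:end} lists open problems.

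\section{Basic results on the nonlocal laws and their adjoints}\label{sec:basic}

We write $u_\pm=\max\{\pm u,0\}$ and $\|\cdot\|_1$ for the $L^1$ norm in space. The following assumption is in force throughout.

\begin{assumption}[Data, velocity, weight and objective]\label{ass}
Fix $T,K>0$ and an interval $I=[q_{\min},q_{\max}]\subset(0,\infty)$.
\begin{itemize}
\item The initial data belong to $\K=\{q_0:\R\to I\ :\ |q_0|_{TV(\R)}\le K\}$. We write $\K^1$ for the data in $\K$ with a bounded continuous derivative.
\item $V\in C^2(\R)$ is nonincreasing. With $f(q)=qV(q)$, we have $V'<0$ and $f''<0$ on $I$.
\item $\gamma:(0,\infty)\to[0,\infty)$ is bounded and has integral one, and $z\mapsto e^{Dz}\gamma(z)$ is nonincreasing for some $D>0$.
\item For model (S) only: $V''\le0$ on $I$, and $\gamma$ is convex and Lipschitz.
\item $G\in C_c(\R\times I)$ and $H\in C_c([0,T]\times\R\times I)$ have continuous derivatives $G_q$ and $H_q$.
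\end{itemize}
\end{assumption}

The letters $C,c$ denote positive constants that depend only on these data, and never on $\eta$ or on $q_0\in\K$.

Let $\gamma_\eta(z)=\eta^{-1}\gamma(z/\eta)$. The measure $\mu_\eta=-\gamma_\eta'$ on $(0,\infty)$ is nonnegative and has mass $\lambda=\gamma(0+)/\eta$. Set
\[
\Gamma u(x)=\int_0^\infty u(x+z)\gamma_\eta(z)\dd z,\qquad Mu(x)=\int_{(0,\infty)}u(x+z)\,\mu_\eta(\mathrm dz).
\]
The adjoints $\Gamma^*,M^*$ are obtained by replacing $x+z$ with $x-z$. We have
\begin{equation}\label{eq:ops}
\partial_x\Gamma u=Mu-\lambda u,\qquad Mu\ge\tfrac D\eta\,\Gamma u\quad\text{for }u\ge0,
\end{equation}
as well as $\int z\,\mu_\eta(\mathrm dz)=1$, $z\gamma_\eta(z)\le1$ and $\int z\gamma_\eta(z)\dd z\le C\eta$.

\begin{definition}[Dynamics and objective]
For $\eta>0$ the state solves
\begin{equation}\label{eq:state}
q_t+(qW)_x=0,\quad q(0,\cdot)=q_0,\qquad W=\Gamma V(q)\ \text{ in (V)},\quad W=V(\Gamma q)\ \text{ in (S)}.
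\end{equation}
For $\eta=0$ the state is the entropy solution of $q_t+f(q)_x=0$. In both cases
\[
J_\eta(q_0)=\int_\R G(x,q(T,x))\dd x+\int_0^T\!\!\int_\R H(t,x,q(t,x))\dd x\dd t .
\]
\end{definition}

\begin{theorem}[Well-posedness]\label{thm:wp}
For $\eta>0$ and $q_0\in\K$, problem \eqref{eq:state} has a unique global weak solution. It takes values in $I$, and it is the limit in $C([0,T];L^1_\loc)$ of the solutions with mollified data. If $q_0\in\K^1$, then $q$ is of class $C^1$, $q_x$ is bounded on bounded time intervals, and $\|q_x(t)\|_1\le Ke^{Ct/\eta}$.
\end{theorem}

\begin{proof}
See \cite[Section 2]{FGKP} for (V) and \cite{KP17,CDKP,CCMS1} for (S). The bounds on $q_x$ follow from Gronwall's lemma, since \eqref{eq:ops} gives $|W_x|\le C/\eta$ and $\|W_{xx}\|_{L^m}\le C\eta^{-1}\|q_x\|_{L^m}$ for $m=1,\infty$.
\end{proof}

For $q_0\in\K^1$ the linearization of \eqref{eq:state} is
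\begin{equation}\label{eq:lin}
v_t+\big(Wv-a\,\Gamma(bv)\big)_x=0,\qquad
(a,b)=\begin{cases}\big(q,\,-V'(q)\big)&\text{in (V)},\\ \big(-qV'(\Gamma q),\,1\big)&\text{in (S)}.\end{cases}
\end{equation}
Here $c\le a,b\le C$ and $\|a_x\|_1\le C\|q_x\|_1$. By \eqref{eq:ops}, equation \eqref{eq:lin} is equivalent to
\begin{equation}\label{eq:lin2}
v_t+(Wv)_x=a\,M(bv)+a_x\Gamma(bv)-\lambda ab\,v .
\end{equation}
For fixed $\eta$ the right-hand side is a bounded operator on $L^1$ and on $L^\infty$. Equations of this form are solved by Duhamel iteration along the characteristics of $W$. The iteration also yields a comparison principle: nonnegative data and sources give a nonnegative solution whenever the right-hand side is a positive operator plus a bounded multiplier.

Let $S(t,s)$ be the solution operator of \eqref{eq:lin} on $L^1$. It preserves integrals. Since $(qW)_x=Wq_x-a\Gamma(bq_x)$, we have
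\begin{equation}\label{eq:qx}
q_x(t)=S(t,s)\,q_x(s).
\end{equation}
The \emph{nonlocal adjoint state} is
\begin{equation}\label{eq:adj}
p_\eta(s,\cdot)=S(T,s)^*G_q(\cdot,q(T,\cdot))+\int_s^TS(t,s)^*H_q(t,\cdot,q(t,\cdot))\dd t .
\end{equation}
It solves $p_t+Wp_x-b\,\Gamma^*(ap_x)=-H_q$ with $p(T)=G_q$. It is continuous, because $p\mapsto-\Gamma^*(ap_x)=M^*(ap)+\Gamma^*(a_xp)-\lambda ap$ is a bounded operator on $C_b(\R)$.

\begin{lemma}[Differentiability for fixed $\eta$]\label{lem:diff}
Let $\eta>0$, $q_0,q_0+h\in\K^1$ and $h\in L^1$. Let $q^\theta,S^\theta,p_\eta^\theta$ belong to the datum $q_0+\theta h$, $\theta\in[0,1]$. Then $\partial_\theta q^\theta(t)=S^\theta(t,0)h$ in $C([0,T];L^1)$, and
\[
\frac{\mathrm d}{\mathrm d\theta}J_\eta(q_0+\theta h)=\int_\R p^\theta_\eta(0,y)h(y)\dd y .
\]
\end{lemma}

\begin{proof}
The quotient $v^\eps=(q^{\theta+\eps}-q^\theta)/\eps$ solves \eqref{eq:lin} along $q^\theta$ with two changes. The velocity is that of $q^{\theta+\eps}$, and $V'$ is replaced by its mean over the segment between the arguments belonging to $q^\theta$ and $q^{\theta+\eps}$. The right-hand side of \eqref{eq:lin2} remains bounded on $L^1$ and $L^\infty$, uniformly in $\eps$. Hence $v^\eps$ is bounded and $q^{\theta+\eps}\to q^\theta$ uniformly. By \eqref{eq:ops}, the coefficients $W,W_x,a,a_x,b$ then converge uniformly, and Duhamel's formula gives $v^\eps\to S^\theta(\cdot,0)h$. The formula for $J_\eta$ follows from the chain rule and \eqref{eq:adj}.
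\end{proof}

\section{Fundamental results on the local law and its adjoint}\label{sec:local}

In this section $q$ is the entropy solution with datum $q_0\in\K$. For $t>0$ its one-sided limits $\ql(t,x)=q(t,x-)$ and $\qr(t,x)=q(t,x+)$ satisfy $\ql\le\qr$. A \emph{characteristic} is a Lipschitz curve $X$ with $\dot X\in[f'(\qr),f'(\ql)]$ almost everywhere.

Let $Q$ be the Lipschitz function with $Q_x=q$, $Q_t=-f(q)$ and $Q(0,0)=0$. Extend $f|_I$ to a uniformly concave $C^2$ function on $\R$, and put $f_*(\xi)=\min_k(\xi k-f(k))$. The following facts are classical, see \cite{Lax} and \cite[Chapters 10 and 11]{Daf}.

\begin{theorem}[Lax formula and characteristics]\label{thm:lax}
For $t>0$ we have $Q(t,x)=\max_y\{Q(0,y)+tf_*(\frac{x-y}t)\}$. Let $\Y(t,x)$ be the set of maximizers.
\begin{enumerate}
\item[(i)] $\Y$ has closed graph. The extreme elements of $\Y(t,x)$ are $\yl=x-tf'(\ql)$ and $\yr=x-tf'(\qr)$. Each $y\in\Y(t,x)$ satisfies $q_0(y+)\le(f')^{-1}(\frac{x-y}t)\le q_0(y-)$.
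\item[(ii)] For $y\in\Y(t,x)$ the segment from $(0,y)$ to $(t,x)$ is a characteristic, and $\Y=\{y\}$ at its interior points. Every characteristic ending at $(t,x)$ lies between the segments of $\yl$ and $\yr$.
\item[(iii)] At least one forward characteristic starts from each point $(s,y)$, and exactly one if $s>0$.
\end{enumerate}
\end{theorem}

\begin{definition}[Interaction times and exceptional set]\label{def:N}
We call $T$ an \emph{interaction time} of $q_0$ if $\Y(T,x)$ has at least three elements for some $x$. This happens when shocks collide or a compression wave focuses exactly at time $T$.

Let $\cN_{\downarrow}=\{(0,y):q_0(y-)>q_0(y+)\}$. If $G=0$, set $\cN=\cN_\downarrow$. Otherwise let $\cN$ be the union of $\cN_\downarrow$ and the closed segments joining $(T,x)$ to $(0,\yl)$ and to $(0,\yr)$, where $x$ runs through the jump points of $q(T,\cdot)$.
\end{definition}

The set $\cN$ meets each line $\{t=s\}$ in countably many points.

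\begin{lemma}[The jump along a characteristic]\label{lem:jump}
Let $0\le s<T$ and $(s,y)\notin\cN_\downarrow$. Then exactly one forward characteristic $X=X(\cdot\,;s,y)$ starts from $(s,y)$. Put $d(t)=(\qr-\ql)(t,X(t))$ for $t>s$.
\begin{enumerate}
\item[(i)] $d$ is continuous outside a countable set.
\item[(ii)] For almost every $t$, and for both $k=\ql(t,X(t))$ and $k=\qr(t,X(t))$, we have $\frac{\mathrm d}{\mathrm dt}Q(t,X(t))=k\dot X(t)-f(k)$.
\item[(iii)] If $G\ne0$, $T$ is not an interaction time and $(s,y)\notin\cN$, then $d$ is left-continuous at $T$.
\end{enumerate}
Moreover, each $q_0\in\K$ has at most countably many interaction times.
\end{lemma}

\begin{proof}
Suppose two characteristics from $(0,y)$ satisfy $X_1(t)<X_2(t)$, and let $x$ lie strictly between these values. By forward uniqueness, the segments ending at $(t,x)$ cannot meet $X_1$ or $X_2$ at a positive time. Thus $\Y(t,x)=\{y\}$ for an interval of $x$, and Theorem~\ref{thm:lax}(i) forces $q_0(y-)>q_0(y+)$. This proves uniqueness.

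Concatenating characteristics and using Theorem~\ref{thm:lax}(ii), we see that the intervals $[\yl,\yr](t,X(t))$ increase with $t$, and that they contain $y$ if $s=0$. So $\yl$ and $\yr$ are monotone along $X$, which gives (i).

For almost every $\delta$ we have $\frac{\mathrm d}{\mathrm dt}Q(t,X+\delta)=q(t,X+\delta)\dot X-f(q(t,X+\delta))$ almost everywhere. Integrating in $t$ and letting $\delta\to0\pm$ gives (ii).

For (iii), the limits of $\yl$ and $\yr$ along $X$ as $t\uparrow T$ belong to $\Y(T,X(T))$, which has at most two elements. Hence $d$ is left-continuous at $T$ unless there are two elements and both limits equal the same one, say $y_*$. In that case monotonicity gives $\yl=\yr=y_*$ along $X$ on $(s,T)$. Then $\dot X=(X-y_*)/t$, so $X$ runs along the segment of $y_*$, and $(s,y)\in\cN$.

Finally, let $y_1<y_2<y_3$ lie in $\Y(T,x)$. Choose $z_i\in(y_i,y_{i+1})$, $i=1,2$, in a fixed countable dense set of continuity points of $q_0$. The characteristic from $(0,z_i)$ cannot meet the segment of any $y_j$ before time $T$, since $\Y=\{y_j\}$ there. So $T$ is the first time at which the characteristics from $z_1$ and $z_2$ meet. There are only countably many such times.
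\end{proof}

\begin{definition}[Local adjoint state]\label{def:p}
For a continuous function $g(x,q)$ let
\[
\langle g\rangle(t,x)=\int_0^1g\big(x,(1-\theta)\ql(t,x)+\theta\qr(t,x)\big)\dd\theta,
\]
and likewise if $g$ also depends on $t$. For $(s,y)\notin\cN_\downarrow$ set
\begin{equation}\label{eq:p}
p(s,y)=\langle G_q\rangle\big(T,X(T;s,y)\big)+\int_s^T\langle H_q\rangle\big(t,X(t;s,y)\big)\dd t .
\end{equation}
\end{definition}

At a shock, $\langle G_q\rangle$ is the quotient \eqref{eq:secant}. Formula \eqref{eq:p} represents the reversible solution of $p_t+f'(q)p_x=-\langle H_q\rangle$, $p(T)=\langle G_q\rangle$, of \cite{BJ,U03}. We will use only the formula.

\section{Estimates uniform in the nonlocal reach}\label{sec:uniform}

In this section $q$ solves \eqref{eq:state} with $\eta>0$ and, unless stated otherwise, $q_0\in\K^1$.

\subsection{One-sided bounds}
By \eqref{eq:ops}, the linearized equation \eqref{eq:lin2} preserves positivity if $a_x\ge-Da/\eta$. This fails near steep downward slopes of the datum. We measure the failure by
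\[
\rho=\Big(a_x+\frac{Da}{2\eta}\Big)_-
\]
and show that it disappears on the time scale $\eta$.

\begin{proposition}[One-sided bounds]\label{prop:osl}
For all $t>0$,
\begin{equation}\label{eq:osl}
\big\|\big(q_x(t)+C/t\big)_-\big\|_1\le C\eta/t,\qquad\|\rho(t)\|_1\le Ce^{-ct/\eta}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Model (V).} Let $g=q_x/q$, $k=-qV'(q)$ and $\ell=-qf''(q)/k^2$. Both $k$ and $\ell$ lie between positive constants. From $q_t+Wq_x=-qW_x$ and $W_x=-\Gamma(kg)$ we get
\[
g_t+(Wg)_x=M(kg)-\lambda kg,\qquad(1/k)_t+(W/k)_x=\ell W_x=-\ell\,\Gamma(kg).
\]
For a function $m(t)\ge0$, the quantity $u=g+m/k$ therefore solves
\[
u_t+(Wu)_x=(M-m\ell\,\Gamma)(ku)-\lambda ku+\big(\dot m+k\ell m^2\big)/k .
\]
Let $\kappa=\min_Ik\cdot\min_I\ell$ and $m_0=\min\{D/\max_I\ell,\ \frac D2\min_Ik\}$. Suppose $m\le m_0/\eta$ and $\dot m+\kappa m^2\ge0$. Then $M-m\ell\,\Gamma$ is a positive operator by \eqref{eq:ops}, and the last term is nonnegative. Hence the integrable function $u_-\le g_-$ satisfies
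\[
\partial_tu_-+(Wu_-)_x\le(M-m\ell\,\Gamma)(ku_-)-\lambda ku_- .
\]
Since $\int M(ku_-)=\lambda\int ku_-$, integration gives $\frac{\mathrm d}{\mathrm dt}\|u_-\|_1\le-\kappa m\|u_-\|_1$. The choice $m=(\eta/m_0+\kappa t)^{-1}$ yields the first bound in \eqref{eq:osl}. The choice $m=m_0/\eta$ yields the second, because then $\rho\le qu_-$.

\emph{Model (S).} Rescaling $(t,x)$ by $\eta$ preserves $\K^1$, so we may take $\eta=1$. Now $\mu=-\gamma'$ is a bounded nonincreasing function. Write $D_t=\partial_t+W\partial_x$, $B=-V'(\Gamma q)$, $U=1/q$ and $Y=-q_x/q^3=(U^2/2)_x$. We have $W_x=-B(Mq-\lambda q)$, and $V''\le0$ gives $W_{xx}\le-B(Mq_x-\lambda q_x)$. Thus
\[
D_tY=q^{-3}(qW_{xx}-q_xW_x)\le B\big(-U^2Mq_x-YMq\big).
\]
Fix $(t,x)$ and set $\Xi(z)=q(x+z)\big(U(x+z)-U(x)\big)^2$. Then
\[
-U(x)^2q_x(x+z)=(qY)(x+z)-\Xi'(z).
\]
With $\Delta(z)=\int_x^{x+z}Y$ we have $\Xi\ge q_{\min}^3\Delta^2\ge\vartheta\Delta-C\vartheta^2$ for every $\vartheta\ge0$. Integration by parts against the finite nonnegative measure $-\mathrm d\mu$ gives
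\[
\int_0^\infty\Xi'\mu\dd z=\int\Xi\,(-\mathrm d\mu)\ge\vartheta MY-C\vartheta^2 .
\]
Consequently
\[
D_tY\le B\big(M((q-\vartheta)Y)-YMq+C\vartheta^2\big).
\]
Let $Z\ge0$ solve $D_tZ=-B(Mq)Z$ with $Z(0)=Y(0)_+$. Then $\frac{\mathrm d}{\mathrm dt}\int qZ\le-c\int qZ$. Hence $\|Z(t)\|_1\le Ce^{-ct}$ and, as $\mu$ is bounded, $M(qZ)\le Ce^{-ct}$. For $0\le\vartheta(t)\le q_{\min}$, the function $u=m(t)+Z-Y$ satisfies
\[
D_tu\ge B\big(M((q-\vartheta)u)-uMq\big)+\dot m+B\lambda\vartheta m-C\vartheta^2-Ce^{-ct}.
\]
Choose $t_0=2/(\lambda q_{\min}\min_I|V'|)$, $\vartheta=q_{\min}t_0/(t+t_0)$ and $m=m_1/(t+t_0)$. Then $\dot m+B\lambda\vartheta m\ge m_1/(t+t_0)^2$, which dominates the last two terms if the constant $m_1$ is large. By comparison $u\ge0$, so that
\[
q_x\ge-\frac C{1+t}-CZ,\qquad a_x=Bq_x-qV''(\Gamma q)\,\Gamma q_x\ge-\frac C{1+t}-C(Z+\Gamma Z).
\]
This gives the first bound in \eqref{eq:osl}, and the second for $t$ larger than a constant $t_1$. For $t\le t_1$ we use $\|\rho\|_1\le\|a_x\|_1\le Ce^{Ct_1}$, which follows from Theorem~\ref{thm:wp}.
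\end{proof}

\subsection{Stability of the linearized equation}
Let $P(t,s)$ be the solution operator of the corrected equation
\begin{equation}\label{eq:P}
v_t+(Wv)_x=a\,M(bv)+(a_x+\rho)\Gamma(bv)-(\lambda a+\Gamma^*\rho)\,bv .
\end{equation}
For $v\ge0$, the first two terms on the right add up to at least $\frac D{2\eta}a\Gamma(bv)$. The correction $\rho\,\Gamma(bv)-(\Gamma^*\rho)bv$ has integral zero. Hence $P$ preserves positivity and integrals, and it is a contraction on $L^1$.

\begin{proposition}[Uniform stability]\label{prop:stab}
For $0\le s\le t$, in the operator norm of $L^1$,
\begin{equation}\label{eq:stab}
\|S(t,s)\|\le C,\qquad\|S(t,s)-P(t,s)\|\le Ce^{-cs/\eta}.
\end{equation}
In particular $\|q_x(t)\|_1\le C$. For every bounded Lipschitz function $\varphi$ and every $v\in L^1$,
\begin{equation}\label{eq:comm}
\|\varphi\,S(t,s)v-S(t,s)(\varphi v)\|_1\le C(t-s)\Lip(\varphi)\|v\|_1 .
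\end{equation}
\end{proposition}

\begin{proof}
At time $t$ the correction has operator norm at most $C\|\gamma_\eta\|_\infty\|\rho(t)\|_1\le C\eta^{-1}e^{-ct/\eta}$. Duhamel's formula and Gronwall's lemma give \eqref{eq:stab}, and \eqref{eq:qx} gives the bound on $q_x$.

If $v$ solves \eqref{eq:lin2}, then $\varphi v$ solves it with a source whose modulus is at most
\[
C\Lip(\varphi)\Big(|v(x)|+\int z|v(x+z)|\,\mu_\eta(\mathrm dz)+|a_x(x)|\int z\gamma_\eta(z)|v(x+z)|\dd z\Big).
\]
Since $\int z\,\mu_\eta(\mathrm dz)=1$, $z\gamma_\eta\le1$ and $\|a_x\|_1\le C$, this has $L^1$ norm at most $C\Lip(\varphi)\|v\|_1$. Duhamel's formula gives \eqref{eq:comm}.
\end{proof}

We record two consequences of the bounds on $q_x$. For every interval $E$,
\begin{equation}\label{eq:two}
\|qW-f(q)\|_1\le C\eta,\qquad\int_E\big(q_x(t)\big)_-\dd x\le C\,\frac{|E|+\eta}t .
\end{equation}

\begin{corollary}[Stability and convergence of the states]\label{cor:states}
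\leavevmode
\begin{enumerate}
\item[(i)] Any two solutions with data $q_0,\tilde q_0\in\K$ satisfy $\|q(t)-\tilde q(t)\|_1\le C\|q_0-\tilde q_0\|_1$.
\item[(ii)] Let $\eta_n\to0$ and $\K\ni q_0^n\to q_0$ in $L^1_\loc$. Then the solutions $q_n$ converge in $C([0,T];L^1_\loc)$ to the entropy solution $q$ with datum $q_0$.
\item[(iii)] If in addition $q_0^n\in\K^1$ and $(t_n,x_n)\to(t,x)$ with $t>0$, then all limit points of $q_n(t_n,x_n)$ lie in $[\ql(t,x),\qr(t,x)]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:diff}, \eqref{eq:stab} and mollification. By (i) we may assume $q_0^n\in\K^1$ in (ii). The derivatives $\partial_xq_n$ and $\partial_tq_n=-(q_nW_n)_x$ are bounded in $L^1(\R)$ uniformly in time, so the sequence is compact. By \eqref{eq:two} and \eqref{eq:osl}, each limit is a weak solution with $q_x\ge-C/t$. It is the entropy solution by Ole\u{\i}nik's uniqueness theorem \cite{Ole}.

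For (iii), \eqref{eq:two} gives $q_n(t_n,x_n)\le\delta^{-1}\int_{x_n}^{x_n+\delta}q_n(t_n,z)\dd z+C(\delta+\eta_n)/t_n$. Let $n\to\infty$ and then $\delta\to0$. The lower bound is symmetric.
\end{proof}

\subsection{Mixing on the scale of the weight}
The next lemma says that, at most times, any two solutions of \eqref{eq:P} are nearly proportional on intervals of length $O(\eta)$.

\begin{lemma}[Mixing]\label{lem:mixing}
For every $R\ge1$ there is a constant $C_R$, independent of $\eta$, $q_0$ and $s$, with the following property. If $v,\tilde v$ solve \eqref{eq:P} for $t\ge s$, then $A(t,x,z)=v(t,x)\tilde v(t,z)-v(t,z)\tilde v(t,x)$ satisfies
\[
\int_s^\infty\!\!\iint_{|x-z|\le R\eta}|A|\dd x\dd z\dd t\le C_R\,\eta\,\|v(s)\|_1\|\tilde v(s)\|_1 .
\]
\end{lemma}

\begin{proof}
We first find $\theta=\theta(R)>0$ such that, for every $t$ and every interval $E=[x_0,x_0+2R\eta]$, there is a probability density $\pi$ with
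\begin{equation}\label{eq:doeblin}
P(t+\eta,t)v\ge\theta\,\pi\int_Ev\qquad\text{for all }v\ge0 .
\end{equation}
Let $\Phi_\tau$ be the flow of $W$ starting at time $t$. Since $|W_x|\le C/\eta$, we have $c\le\Phi_\tau'\le C$ for $\tau\in[t,t+\eta]$. The weight $\gamma$ is bounded below near $0$, and the multiplier in \eqref{eq:P} is at most $C/\eta$ in modulus. For a nonnegative solution $v$, the function $u(\tau,\xi)=v(\tau,\Phi_\tau(\xi))\Phi'_\tau(\xi)$ therefore satisfies
\[
\partial_\tau u(\tau,\xi)\ge-\frac C\eta\,u(\tau,\xi)+\frac c{\eta^2}\int_\xi^{\xi+c\eta}u(\tau,x)\dd x .
\]
Iterating $j$ times gives, with $\chi=\mathbf 1_{(0,c)}$ and some $c_j>0$,
\[
u(t+\eta,\xi)\ge\frac{c_j}\eta\int\chi^{*j}\Big(\frac{x-\xi}\eta\Big)v(t,x)\dd x .
\]
For large $j$, the convolution power $\chi^{*j}$ is bounded below on $[1,2R+2]$. Hence $u(t+\eta,\xi)\ge\theta\eta^{-1}\int_Ev(t)$ for $\xi\in[x_0-2\eta,x_0-\eta]$. This is \eqref{eq:doeblin}, where $\pi$ is the image under $\Phi_{t+\eta}$ of the uniform distribution on that interval.

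Let $\mathbf P$ be the operator on $L^1(\R^2)$ that applies $P(t+\eta,t)$ in each variable. It is positive, it preserves integrals, and $A(t+\eta)=\mathbf PA(t)$. The function $A_E=A(t)\mathbf 1_{E\times E}$ is antisymmetric, so its positive and negative parts both have mass $\frac12\|A_E\|_1$. By \eqref{eq:doeblin}, the images of both parts dominate $\frac12\theta^2\|A_E\|_1\,\pi\otimes\pi$. Thus $\|\mathbf PA_E\|_1\le(1-\theta^2)\|A_E\|_1$.

Sum this over a partition of $\R$ into such intervals $E$, and use contractivity for the remaining part of $A(t)$. Two partitions shifted by $R\eta$ produce squares that cover the strip $|x-z|\le R\eta$. Therefore
\[
\frac{\theta^2}2\iint_{|x-z|\le R\eta}|A(t)|\le\|A(t)\|_1-\|A(t+\eta)\|_1 .
\]
The time integral of the right-hand side is at most $\eta\|A(s)\|_1\le2\eta\|v(s)\|_1\|\tilde v(s)\|_1$.
\end{proof}

\section{Convergence of adjoint states and gradients}\label{sec:conv}

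\subsection{A perturbation entering a shock becomes a translation}\label{sec:layer}
The value $p_\eta(s,y)$ is the response of the objective to a unit mass inserted at $(s,y)$. We now follow this mass.

Let $\eta_n\to0$ and $\K^1\ni q_0^n\to q_0$ in $L^1_\loc$. Denote by $q_n,S_n,P_n$ the nonlocal objects and by $q$ the entropy solution. Let $0\le s_n\to s<T$ and $(s,y)\notin\cN_\downarrow$, and take $X$ and $d$ from Lemma~\ref{lem:jump}. Let $v_n^0$ be probability densities converging narrowly to $\delta_y$, and set $v_n(t)=S_n(t,s_n)v_n^0$.

\begin{theorem}[Limit of a concentrated perturbation]\label{thm:layer}
Let $d$ be left-continuous at $\tau\in(s,T]$. Then for every $g\in C_c(\R\times I)$,
\begin{equation}\label{eq:layer1}
\int_\R g(x,q_n(\tau,x))\,v_n(\tau,x)\dd x\longrightarrow\langle g\rangle(\tau,X(\tau)).
\end{equation}
Let $\varphi_\delta$ be the piecewise linear function that equals $1$ for $|x-X(\tau)|\le\delta$ and $0$ for $|x-X(\tau)|\ge2\delta$. If $d(\tau)>0$, then
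\begin{equation}\label{eq:layer2}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \Big\|v_n(\tau)-\frac{\varphi_\delta\,\partial_xq_n(\tau)}{d(\tau)}\Big\|_1=0 .
\end{equation}
\end{theorem}

\begin{proof}
We pass to subsequences freely. This is harmless, since the limit in \eqref{eq:layer1} and the bound \eqref{eq:final} below do not depend on the subsequence. We often omit the index $n$ from $\eta$ and from auxiliary quantities.

\medskip\noindent\emph{Step 1: reduction to a positive solution.}
Put $s_n'=s_n+\sqrt{\eta_n}$ and $\varphi(x)=\min\{|x-y|,1\}$. By \eqref{eq:stab} and \eqref{eq:comm}, the function $v_n(s_n')$ is bounded in $L^1$ and satisfies $\|\varphi v_n(s'_n)\|_1\to0$. It has integral one. We may assume that the masses of its positive and negative parts converge. A part with vanishing mass is negligible, and any other part converges narrowly to $\delta_y$ after normalization. Both assertions are preserved under affine combinations with bounded coefficients. We may therefore assume $s_n\ge\sqrt{\eta_n}$.

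Then $\nu_n(t)=P_n(t,s_n)v_n^0$ is a probability density. By \eqref{eq:stab} and \eqref{eq:qx}, uniformly in $t\ge s_n$,
\begin{equation}\label{eq:close}
\|v_n(t)-\nu_n(t)\|_1+\|\partial_xq_n(t)-P_n(t,s_n)\partial_xq_n(s_n)\|_1\longrightarrow0 .
\end{equation}
Define the drift $w=W-b\,\Gamma^*a$. Equation \eqref{eq:lin} gives $\frac{\mathrm d}{\mathrm dt}\int\psi v_n=\int(\psi_t+W\psi_x-b\Gamma^*(a\psi_x))v_n$. So for Lipschitz test functions $\psi$ with compact support, and with $\psi_x$ Lipschitz in $x$,
\begin{equation}\label{eq:test}
\frac{\mathrm d}{\mathrm dt}\int\psi v_n\dd x=\int(\psi_t+w\psi_x)v_n\dd x+O\big(\eta\Lip_x(\psi_x)\big).
\end{equation}
This gives equicontinuity in time. Tightness follows from \eqref{eq:comm} with $\varphi=\min\{|x-y|,R\}$ and $R$ large. Hence $\nu_n(t)\to\nu_t$ narrowly for every $t\in(s,T]$, where $(\nu_t)$ is a narrowly continuous family of probability measures with $\nu_s=\delta_y$.

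\medskip\noindent\emph{Step 2: an intermediate scale.}
Let $A(t,x,z)=\nu_n(t,x)\partial_xq_n(t,z)-\nu_n(t,z)\partial_xq_n(t,x)$. By Lemma~\ref{lem:mixing} and \eqref{eq:close}, the integral of $|A|$ over $s_n<t<T$, $|x-z|\le R\eta$ tends to zero for each fixed $R$. Choose integers $N=N_n\to\infty$ so slowly that this remains true for $R=N^{2N}$, and that $N^{2N}\eta\to0$.

For $r=N^{2j}\eta$, $j=1,\dots,N$, the intervals $[r/N,2r]$ are disjoint once $N\ge3$. Since $\|\partial_xq_n\|_1\le C$, for one of these values $r=r_n$ the function
\[
\omega(t,x)=\int_{r/N\le|z-x|\le2r}|\partial_xq_n(t,z)|\dd z
\]
satisfies $\iint\omega\,\nu_n\le C/N$. Altogether $r\to0$, $\eta/r\to0$ and
\begin{equation}\label{eq:scale}
\int_{s_n}^T\!\!\iint_{|x-z|\le r}|A|\longrightarrow0,\qquad\int_{s_n}^T\!\!\int\omega\,\nu_n\longrightarrow0 .
\end{equation}
Set $\alpha(t,x)=q_n(t,x-r)$ and $\beta(t,x)=q_n(t,x+r)$. The images of the measures $\nu_n\dd x\dd t$ on $(s_n,T)\times\R$ under $(t,x)\mapsto(t,x,\alpha,\beta,w)$ converge narrowly to a measure $\Lambda=\Lambda_t\dd t$. We use the same letters for the coordinates of $\Lambda$. Its $(t,x)$-marginal is $\nu_t\dd t$. By Corollary~\ref{cor:states}(iii) and \eqref{eq:two},
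\begin{equation}\label{eq:order}
\ql(t,x)\le\alpha\le\beta\le\qr(t,x)\qquad\Lambda\text{-a.e.}
\end{equation}

\medskip\noindent\emph{Step 3: the mean drift is a Rankine--Hugoniot speed.}
Let $\sigma=\int_0^1f'(\alpha+\theta(\beta-\alpha))\dd\theta$. We claim that
\begin{equation}\label{eq:drift}
\int(w-\sigma)\,\phi(t,x,\alpha,\beta)\dd\Lambda=0\qquad\text{for all bounded Borel functions }\phi .
\end{equation}
In both models $w=f'(q_n)$ if $q_n$ is constant, and the mass of $\gamma_\eta$ beyond $r/2$ tends to zero. Hence $|w-\sigma|$ is at most $C$ times the oscillation of $q_n$ on $[x-r,x+r]$, plus $o(1)$. By \eqref{eq:two}, this oscillation is at most $\beta-\alpha+C(r+\eta)/t$. So $w=\sigma$ holds $\Lambda$-a.e.\ on $\{\alpha=\beta\}$. It remains to prove, for bounded Lipschitz $\phi$, that
\begin{equation}\label{eq:drift2}
\int\big(w\,(\beta-\alpha)-f(\beta)+f(\alpha)\big)\,\phi\dd\Lambda=0 .
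\end{equation}
Fix $(t,z)$. Let $\zeta$ be the piecewise linear cutoff that equals $1$ for $|x-z|\le r/2$ and $0$ for $|x-z|\ge r$. We have $|\zeta\Gamma^*a-\Gamma^*(\zeta a)|\le C\eta/r$. Together with \eqref{eq:two} this gives
\begin{align*}
\int\zeta w\,\partial_xq_n&=\int\zeta\big(W\partial_xq_n-a\Gamma(b\,\partial_xq_n)\big)+O(\eta/r)\\
&=-\int\zeta'q_nW+O(\eta/r)=-\int\zeta'f(q_n)+O(\eta/r).
\end{align*}
The variation of $q_n$ on $r/2\le|x-z|\le r$ is at most $\omega(t,z)$. Therefore
\begin{equation}\label{eq:cell}
\int_{z-r}^{z+r}w\,\partial_xq_n\dd x=f(\beta(t,z))-f(\alpha(t,z))+O\big(\omega(t,z)+\eta/r\big).
\end{equation}
Write $\phi_n(x)=\phi(t,x,\alpha(t,x),\beta(t,x))$ and suppress $t$. If $|x-z|<r/N$, then $|\phi_n(x)-\phi_n(z)|=O(r+\omega(z))$. Also, $|\partial_xq_n|$ has mass at most $\omega(z)$ on $r/N\le|x-z|\le r$. Using \eqref{eq:scale} and \eqref{eq:cell}, we obtain
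\begin{align*}
\iint\nu_n\,w\,(\beta-\alpha)\,\phi_n\dd x\dd t
&=\int\!\!\iint_{|x-z|\le r}\nu_n(x)\,\partial_xq_n(z)\,w(x)\,\phi_n(x)\\
&=\int\!\!\iint_{|x-z|\le r}\nu_n(z)\,\partial_xq_n(x)\,w(x)\,\phi_n(x)+o(1)\\
&=\int\!\!\iint_{|x-z|\le r}\nu_n(z)\,\partial_xq_n(x)\,w(x)\,\phi_n(z)+o(1)\\
&=\iint\nu_n\big(f(\beta)-f(\alpha)\big)\phi_n\dd z\dd t+o(1).
\end{align*}
This proves \eqref{eq:drift2}, and with it \eqref{eq:drift}.

\medskip\noindent\emph{Step 4: the mass follows the characteristic.}
By \eqref{eq:test} and \eqref{eq:drift}, we have $\partial_t\nu_t+\partial_x(\bar\sigma\nu_t)=0$, where $\bar\sigma(t,x)$ is the conditional mean of $\sigma$ given $(t,x)$. By \eqref{eq:order} we may choose $\bar\sigma\in[f'(\qr),f'(\ql)]$ everywhere.

The superposition principle \cite[Theorem 8.2.1]{AGS} states that a narrowly continuous probability solution of a continuity equation with a bounded Borel velocity is the family of time marginals of a probability measure on integral curves of that velocity. Here these curves are characteristics starting from $(s,y)$, and there is only one. Hence
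\begin{equation}\label{eq:dirac}
\nu_t=\delta_{X(t)}\quad\text{for all }t\in[s,T],\qquad\dot X(t)=\int\sigma\dd\Lambda_t\quad\text{for a.e.\ }t .
\end{equation}
If $d(\tau)=0$, then \eqref{eq:layer1} already follows from \eqref{eq:dirac} and Corollary~\ref{cor:states}(iii).

\medskip\noindent\emph{Step 5: the mass sees the whole jump.}
So far the mass might sit beside the shock layer, or in one of several smaller layers. We now exclude this. Let $Q_n$ satisfy $\partial_xQ_n=q_n$, $\partial_tQ_n=-q_nW$ and $Q_n(0,0)=0$. Then $Q_n\to Q$ locally uniformly. The average $\bar Q_n(t,x)=r^{-1}\int_x^{x+r}Q_n(t,z)\dd z$ satisfies $\Lip_x(\partial_x\bar Q_n)\le C/r$ and
\[
\partial_x\bar Q_n=\beta+O(\omega+1/N),\qquad\partial_t\bar Q_n=-f(\beta)+O(\omega+1/N+\eta/r).
\]
In \eqref{eq:test} take $\psi=\bar Q_n$ multiplied by a fixed smooth cutoff in $x$ that equals $1$ near the range of $X$. Integrate in time and pass to the limit with \eqref{eq:scale}, \eqref{eq:drift} and \eqref{eq:dirac}. This gives
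\[
\frac{\mathrm d}{\mathrm dt}Q(t,X(t))=\int\big(\sigma\beta-f(\beta)\big)\dd\Lambda_t\qquad\text{for a.e.\ }t .
\]
Comparing with Lemma~\ref{lem:jump}(ii) and \eqref{eq:dirac}, we find
\[
\int\big(f(\beta)+\sigma(k-\beta)-f(k)\big)\dd\Lambda_t=0\qquad\text{for }k=\ql(t,X(t))\text{ and }k=\qr(t,X(t)).
\]
The integrand is the height at $k$ of the secant through $\alpha$ and $\beta$ above the graph of $f$. By \eqref{eq:order}, $k$ lies outside $(\alpha,\beta)$. By uniform concavity the integrand is thus at least $c(k-\alpha)(k-\beta)\ge0$, so this product vanishes. In view of \eqref{eq:order}, it follows that $\alpha=\ql(t,X(t))$ and $\beta=\qr(t,X(t))$ hold $\Lambda$-a.e.

Since $d$ is continuous almost everywhere, we conclude that $\iint|\beta-\alpha-d(t)|\,\nu_n\to0$. Put $\chi_n(t,x)=\int_{x-r}^{x+r}\nu_n(t,z)\dd z\in[0,1]$. Then
\[
(\beta-\alpha)\nu_n-\chi_n\partial_xq_n=\int_{x-r}^{x+r}A(t,x,z)\dd z .
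\]
By \eqref{eq:scale} we therefore have, along a subsequence,
\begin{equation}\label{eq:good}
\|d(t)\nu_n(t)-\chi_n(t)\,\partial_xq_n(t)\|_1\longrightarrow0\qquad\text{for a.e.\ }t\in(s,T).
\end{equation}

\medskip\noindent\emph{Step 6: passage to the time $\tau$.}
Let $d(\tau)>0$ and fix $\delta>0$. Take $t<\tau$ such that \eqref{eq:good} holds and $|X(t)-X(\tau)|<\delta$. By \eqref{eq:dirac} we have $\|(1-\varphi_\delta)\nu_n(t)\|_1\to0$, and hence $\|d(t)\nu_n(t)-\varphi_\delta\chi_n\partial_xq_n(t)\|_1\to0$. In particular $\int\varphi_\delta\chi_n\partial_xq_n(t)\to d(t)$. By \eqref{eq:two},
\[
\|\varphi_\delta(1-\chi_n)\partial_xq_n(t)\|_1\le\int\varphi_\delta(1-\chi_n)\partial_xq_n(t)+C\,\frac{\delta+\eta}t .
\]
Together with \eqref{eq:close}, these facts give
\[
\limsup_n\|\varphi_\delta\,\partial_xq_n(t)-d(t)v_n(t)\|_1\le-\int\varphi_\delta'\,q(t)-d(t)+\frac{C\delta}t .
\]
Apply $S_n(\tau,t)$ to the function inside the norm. By \eqref{eq:qx} and \eqref{eq:comm}, the image of $\varphi_\delta\partial_xq_n(t)$ differs from $\varphi_\delta\partial_xq_n(\tau)$ by at most $C(\tau-t)/\delta$ in $L^1$. Now let $t\uparrow\tau$ through admissible times. By \eqref{eq:stab} and the left-continuity of $d$,
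\begin{equation}\label{eq:final}
\limsup_n\|\varphi_\delta\,\partial_xq_n(\tau)-d(\tau)v_n(\tau)\|_1\le C\Big(\Big|\int\varphi_\delta'\,q(\tau)+d(\tau)\Big|+\frac\delta\tau\Big).
\end{equation}
The right-hand side tends to zero with $\delta$, which proves \eqref{eq:layer2}.

By \eqref{eq:dirac} we may replace $g(x,\cdot)$ in \eqref{eq:layer1} with $g(X(\tau),\cdot)$. Let $\Psi$ be a primitive of this function. Then
\[
\int\Psi'(q_n)\,\varphi_\delta\,\partial_xq_n\dd x=-\int\varphi_\delta'\,\Psi(q_n)\dd x\longrightarrow-\int\varphi_\delta'\,\Psi(q(\tau))\dd x .
\]
As $\delta\to0$, the last expression tends to $\Psi(\qr)-\Psi(\ql)=d(\tau)\langle g\rangle(\tau,X(\tau))$. With \eqref{eq:layer2} this proves \eqref{eq:layer1}.
\end{proof}

\subsection{The singular limit commutes with differentiation}
In this subsection Assumption~\ref{ass} holds and the model is either (V) or (S). We fix $q_0\in\K$ such that
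\begin{equation}\label{eq:hyp}
G=0\qquad\text{or}\qquad T\text{ is not an interaction time of }q_0 .
\end{equation}
By Lemma~\ref{lem:jump}, this excludes at most countably many $T$. The set $\cN$ and the local adjoint state $p$ are those of Definitions~\ref{def:N} and~\ref{def:p}.

\begin{theorem}[Convergence of the adjoint states]\label{thm:adjoint}
Let $\eta_n\to0$ and $\K^1\ni q_0^n\to q_0$ in $L^1_\loc$. Then the nonlocal adjoint states $p_n$ are uniformly bounded, and
\[
p_n(s_n,y_n)\longrightarrow p(s,y)\qquad\text{whenever }(s_n,y_n)\to(s,y)\in\big([0,T)\times\R\big)\setminus\cN .
\]
In particular, the gradients $p_n(0,\cdot)$ of $J_{\eta_n}$ at $q_0^n$ converge to $p(0,\cdot)$ outside a countable set, and in $L^m_\loc(\R)$ for every $m<\infty$.
\end{theorem}

\begin{proof}
The bound follows from \eqref{eq:adj} and \eqref{eq:stab}. Since $p_n$ is continuous, there are probability densities $v_n^0$ supported within $1/n$ of $y_n$ such that $|p_n(s_n,y_n)-\int p_n(s_n)v_n^0|\le1/n$. With $v_n(t)=S_n(t,s_n)v_n^0$, formula \eqref{eq:adj} gives
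\[
\int p_n(s_n)v_n^0=\int G_q(x,q_n(T))\,v_n(T)\dd x+\int_{s_n}^T\!\!\int H_q(t,x,q_n(t))\,v_n(t)\dd x\dd t .
\]
If $G\ne0$, the first term converges to $\langle G_q\rangle(T,X(T))$ by Lemma~\ref{lem:jump}(iii) and Theorem~\ref{thm:layer}. The inner integral in the second term is bounded. By Lemma~\ref{lem:jump}(i) and Theorem~\ref{thm:layer}, it converges to $\langle H_q\rangle(t,X(t))$ for all but countably many $t\in(s,T)$. Dominated convergence gives \eqref{eq:p}.
\end{proof}

The next theorem requires no smoothness of the data and no relation between the nonlocal reach and the size of the perturbation. It allows $\eta_n=0$, so it includes the differentiability of the local objective.

\begin{theorem}[Convergence of derivatives]\label{thm:main}
Let $\eta_n\ge0$ and $\eps_n>0$ tend to zero. Let $h_n\in L^1(\R)$ and $q_0^n,\ q_0^n+\eps_nh_n\in\K$, with $q_0^n\to q_0$ in $L^1_\loc$. Assume that $h_n\to h$ and $|h_n|\to\bar h$ narrowly as finite measures, and that $\bar h$ has no atom in the countable set $\{y:(0,y)\in\cN\}$. Then
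\[
\lim_{n\to\infty}\frac{J_{\eta_n}(q_0^n+\eps_nh_n)-J_{\eta_n}(q_0^n)}{\eps_n}=\int_\R p(0,y)\,h(\mathrm dy).
\]
\end{theorem}

\begin{proof}
If $\eta_n=0$, we replace it by a positive number so small that both values of the objective change by $o(\eps_n)$. This is possible by Corollary~\ref{cor:states}(ii). Next we mollify both data on a scale $o(\eps_n)$. This changes $h_n$ by $o(1)$ in $L^1$ and, by Corollary~\ref{cor:states}(i), the quotient by $o(1)$. So we may assume that $\eta_n>0$ and that both data lie in $\K^1$.

By Lemma~\ref{lem:diff} and the mean value theorem, the quotient equals $\int p_n(0,y)h_n(y)\dd y$. Here $p_n$ is the adjoint state for a datum $q_0^n+\theta_n\eps_nh_n\in\K^1$ with $\theta_n\in(0,1)$. These data converge to $q_0$. By Theorem~\ref{thm:adjoint}, the functions $p_n$ are uniformly bounded, and for $\bar h$-a.e.\ $y$ we have $p_n(0,y_n)\to p(0,y)$ whenever $y_n\to y$. The nonnegative measures $(h_n)_\pm$ converge narrowly to $(\bar h\pm h)/2\le\bar h$. The claim follows by applying the extended continuous mapping theorem to each of these two sequences.
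\end{proof}

The theorem covers all directions $h_n$ that converge weakly in $L^1$, by passing to subsequences. It also covers shifts of the initial shocks, for which $h$ has atoms: by Theorem~\ref{thm:lax}(i), an upward jump of $q_0$ never lies in $\cN$.

Let $\mathcal U\subset\K$ be a convex set of controls that is closed in $L^1_\loc$ and whose elements agree outside a fixed bounded interval. It is compact in $L^1$. Call $u\in\mathcal U$ \emph{$\delta$-stationary} for $J_\eta$ if
\[
\limsup_{\eps\downarrow0}\frac{J_\eta(u+\eps(\tilde u-u))-J_\eta(u)}\eps\ge-\delta\qquad\text{for all }\tilde u\in\mathcal U .
\]
This includes local minimizers, as well as points at which a gradient method meets this first-order tolerance.

\begin{corollary}[Limits of stationary points are stationary]
Let $q_0^n\in\mathcal U$ be $\delta_n$-stationary for $J_{\eta_n}$, where $\eta_n,\delta_n\to0$. Every accumulation point $q_0$ that satisfies \eqref{eq:hyp} is $0$-stationary for $J_0$, and
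\[
\int_\R p(0,y)\big(\tilde u(y)-q_0(y)\big)\dd y\ge0\qquad\text{for all }\tilde u\in\mathcal U .
\]
For running costs ($G=0$) this holds at every accumulation point.
\end{corollary}

\begin{proof}
Along a subsequence, $h_n=\tilde u-q_0^n\to\tilde u-q_0$ in $L^1$. Choose $\eps_n\le1/n$ such that the difference quotient is at least $-\delta_n-1/n$. Theorem~\ref{thm:main} gives the inequality. With $\eta_n=0$ and $q_0^n=q_0$, the same theorem identifies the integral as the directional derivative of $J_0$.
\end{proof}

\begin{remark}[Interaction times must be excluded]
Let $q_0$ take constant values $k_1<k_2<k_3$ from left to right, and let its two shocks collide at $(T,x_*)$. Take $H=0$, and $G=q^2$ for $x$ near $x_*$. Shift the first jump by $\eps$. For small $\eps<0$ the shocks are still separate at time $T$, and $J_0$ changes by $-\eps(k_2-k_1)(k_1+k_2)$. For small $\eps>0$ they have merged, and conservation of mass shows that $J_0$ changes by $-\eps(k_2-k_1)(k_1+k_3)$. Thus $J_0$ is not differentiable at $q_0$, and Theorem~\ref{thm:main} is false without \eqref{eq:hyp}.
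\end{remark}

\begin{remark}[Scope of the assumptions]
The weights $e^{-z}$ and $(j+1)(1-z)_+^j$, $j\ge1$, are admissible for both models. So are the Greenshields velocities $V(q)=1-q^j$, $j\ge1$, on $I$.

For (V), the velocity need not be concave and the weight need not be convex or continuous. For instance, every bounded nonincreasing weight becomes admissible after multiplication by $e^{-Dz}$ and normalization, however small $D>0$ is.

For (S), convexity of the weight enters only in Proposition~\ref{prop:osl}. Under the hypotheses of \cite[Theorem 3]{CCMS1}, which allow nonconvex weights, data with $q_0'\ge-L$ give $q_x\ge-\min\{L,C/t\}$ for small $\eta$. Then \eqref{eq:osl} holds with $\rho=0$. The results of this section therefore also hold for that class of controls, which is one of the two settings of \cite{FHN}.
\end{remark}

\section{Conclusions and future work}\label{sec:end}
For both nonlocal models, differentiating first and passing to the limit afterwards gives the gradient of the local problem. The interior boundary condition along shocks emerges from the nonlocal dynamics, so shocks do not have to be detected or tracked. Several questions remain open.
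\textbf{1)}~Does the result hold for the constant weight? There the operator $M$ is a pure shift, and our proofs of Proposition~\ref{prop:osl} and Lemma~\ref{lem:mixing} do not apply.
\textbf{2)}~Can vacuum be allowed? For (S), the total variation need not be bounded uniformly in $\eta$ in that case \cite{CCMS1}.
\textbf{3)}~What is the rate of convergence of the gradients? Our argument uses compactness and gives none.
\textbf{4)}~Do the results extend to controls acting through sources, boundary data or the velocity, and to fluxes with inflection points?

\end{document}
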